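# Bulk Spins and the Entropy of Isolated Horizons in Narrow Area Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ashtekar–Baez–Krasnov entropy of an isolated horizon counts the Chern–Simons surface states compatible with an area in a window $[a_0-\delta,a_0+\delta]$. Existing asymptotic formulas rest on a wide window or on a one-sided constraint. We carry out the original count for every fixed $\delta>0$, with a relative error which is a negative power of the area. The result changes character at $\delta=4\pi\gamma\ell_P^2$. At and below this width, the constant term in the entropy is determined by the gaps of a semigroup of area increments. It is followed by a negative term of order $(\ln a_0)^{-2}$ and by a term which oscillates in $\ln a_0$. We then let the window shrink. In place of the usual loss $\ln(1/\delta)$, the entropy falls by only $\kappa\ln\ln(1/\delta)+O(1)$, with an explicit constant $\kappa\approx3.68$. This law holds down to any inverse power of $\ln a_0$ and breaks down beyond that range. Finally, for shrinking windows the logarithmic correction has coefficient $-1/2$ if and only if $\ln(1/\delta)=o(\ln a_0)$.

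## I. Introduction

In loop quantum gravity, the intrinsic geometry of a non-rotating isolated horizon is described by a $\mathrm U(1)$ Chern–Simons theory on a punctured sphere, while its area is supplied by the bulk spins $j_i$ at the punctures [1,2]. Ashtekar, Baez and Krasnov [1] defined the entropy as $S_{\rm bh}=\ln N_{\rm bh}$, where $N_{\rm bh}$ is the number of surface states which can be coupled to a bulk state of area between $a_0-\delta$ and $a_0+\delta$. Assuming $\delta>8\pi\sqrt3\,\gamma\ell_P^2$, they argued that $S_{\rm bh}$ is proportional to $a_0$, up to an error $o(a_0)$.

Domagala and Lewandowski [3] found that the coefficient in [1] was too small. They also simplified the problem by replacing the window with the condition $a\le a_0$. For this one-sided count, Meissner [4] obtained
$$
S=\frac{\gamma_M}{\gamma}\,\frac{a_0}{4\ell_P^2}-\frac12\ln \frac{a_0}{\ell_P^2}+O(1),\qquad \gamma_M=0.2375\ldots \tag{1}
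$$
Barbero and Villaseñor [5] gave exact integral representations of the same count. They observed that its remainder is delicate, because the real parts of the poles of the integrand accumulate at the leading one. A detailed account of these developments can be found in [6].

The count in a window, however, is *not* the difference of two one-sided counts. A surface state records the projections $m_i$ and not the spins $j_i$. If the choice $j_i=|m_i|$ leaves its area below the window, a choice of larger spins may bring it inside. Ghosh and Mitra [7] illustrated this effect for a small black hole. To count correctly, one must decide which areas can be concealed from a given surface state, and then count that state once, however many concealments succeed. To our knowledge, the large-area behavior of this count has not been determined for narrow windows. Such windows are natural. The allowed classical areas are the multiples of $4\pi\gamma\ell_P^2$, so assigning each area eigenvalue to the nearest of them amounts to taking $\delta=2\pi\gamma\ell_P^2$.

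Our first aim is to solve this problem for every fixed $\delta$. We find the constant term and show that, when $\delta\le4\pi\gamma\ell_P^2$, the next corrections are controlled by the single largest label on the horizon. They are inverse powers of $\ln a_0$, and so exceed every inverse power of $a_0$. Our second aim is to find how sharply the area can be specified before the form (1) is lost. The concealed areas turn out to resolve the area axis at a doubly exponential rate, and the entropy is correspondingly insensitive to $\delta$.

Section II recalls the ensemble and fixes notation. Section III explains the strategy and states the two theorems. In Section IV we describe a typical surface state, and in Section V the areas which it can conceal. These ingredients are combined in Section VI. Section VII compares the results with earlier ones and lists what remains open. Readers interested only in the results may confine themselves to Sections II, III and VII.

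## II. Preliminaries

We first put the definition of [1] in combinatorial form, and then introduce the constants needed later. Areas are measured in units of $4\pi\gamma\ell_P^2$, so that $a_0$ equals the Chern–Simons level $k$. Throughout, $k$ is large and $\delta$ is bounded above. The letters $c,C$ denote positive constants which may change from line to line.

### A. The ensemble

A puncture of spin $j=n/2$ carries the area
$$\lambda_n=\sqrt{n(n+2)}$$
and the label $b=-2m$. A *bulk configuration* is a finite ordered list of pairs of integers $(n_i,b_i)$ with
$$n_i\ge1,\qquad |b_i|\le n_i,\qquad b_i\equiv n_i \bmod 2,\qquad \textstyle\sum_i b_i\equiv0\bmod k.$$
Its area is $\sum\lambda_{n_i}$. Its *surface state* is the list of the nonzero residues $b_i \bmod k$. The number $N_{\rm bh}(k,\delta)$ counts the distinct surface states of configurations with area in $[k-\delta,k+\delta]$. As in [1], we assume that the bulk Hamiltonian constraint excludes none of these configurations.

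The congruences can be removed by the argument of [3]. Since $\lambda_n>n+\frac12$, a configuration with more than $2\delta$ punctures and area at most $k+\delta$ has $\sum|b_i|<k$. Hence $\sum b_i=0$ and $|b_i|<k/2$, so that each $b_i$ is determined by its residue. There are only $O(k^C)$ relevant lists with at most $2\delta$ entries.

Let therefore $\mathcal B$ be the set of finite lists $b$ of nonzero integers with sum zero, and put
$$A(b)=\sum_i\lambda_{|b_i|},\qquad x(b)=k-A(b),\qquad M(b)=\max_i|b_i|.$$
We call $x(b)$ the *shortfall*. It can be made up by raising spins in integer steps, or by adding punctures with $m=0$. Raising a spin from $n/2$ to $n/2+1$ adds the area
$$d_n=\lambda_{n+2}-\lambda_n=2+\varepsilon_n ,\qquad n\ge0 .$$
Call $d_n+d_{n+2}+\dots+d_{n+2r-2}$ a *chain* of length $r$ starting at $n$. The set $H(b)$ of *hidden areas* consists of all sums of at most one chain starting at each $|b_i|$ and finitely many chains starting at $0$. Writing $X^\delta=X+[-\delta,\delta]$, we have
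$$
N_{\rm bh}=\#\{b\in\mathcal B:\ x(b)\in H(b)^\delta\}+O(k^C). \tag{2}
$$

### B. Constants

Regard $\lambda$ and $\varepsilon$ as functions of a real index $y$. Since $\lambda'$ is decreasing and exceeds $1$, the function $\varepsilon$ is positive and decreasing. For $y>4$ it is a convergent power series in $1/y$ with leading term $y^{-2}$. Thus, for each $p\ge0$,
$$
|\varepsilon^{(p)}(y)|\sim(p+1)!\;y^{-2-p}\qquad(y\to\infty). \tag{3}
$$

Let $\alpha$ be the number for which $p_n=e^{-\alpha\lambda_{|n|}}$ is a probability distribution on the nonzero integers. By [4], $\alpha=\pi\gamma_M=0.7462\ldots$. We set
$$
\mu=\sum_n p_n\lambda_{|n|},\qquad \nu=\sum_n p_nn^2,\qquad q_M=\sum_{|n|>M}p_n,\qquad
N_0=\frac{e^{\alpha k}}{\alpha\sqrt{2\pi\mu\nu k}} .
$$
Note that $q_M\asymp e^{-\alpha M}$ and that $\ln N_0$ has the form (1). Finally, put $W_M=\exp(-kq_M/\mu)$ for $M\ge1$, with $W_0=0$ and $W_\infty=1$.

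## III. The Counting Strategy

We will see that shortfalls are distributed with density $N_0\,\alpha e^{-\alpha x}$. It is then natural to attach to a set $X$ of hidden areas the weight
$$F(X,\delta)=\alpha\int_{X^\delta}e^{-\alpha x}\,dx .$$
A typical surface state contains every small label many times. As $k$ grows, $H(b)$ therefore approaches the additive semigroup $\Omega\ni0$ generated by $d_0,d_1,\dots$ and by their limit $d_\infty=2$.

The generators form a compact subset of $[2,2\sqrt2]$, so $\Omega$ is closed. We call the components $(u,v)$ of $[0,\infty)\setminus\Omega$ its *gaps*, and note three properties.

1. The ratio $d_1/d_2=(\sqrt{15}-\sqrt3)/(2\sqrt6-2\sqrt2)$ is irrational. Hence the lengths of the gaps tend to zero at infinity, and the set $G(\delta)$ of gaps of length at least $2\delta$ is finite.
2. The number $r(\omega)$ of generators equal to $2$ in a representation of $\omega\in\Omega$ depends only on $\omega$. Indeed, for $n\ge1$ each $\lambda_n$ is the square root of a non-square and has trace zero, so $1$ is not a rational combination of the $\lambda_n$. If $r(\omega)>0$, then $\omega+\varepsilon_n\in\Omega$ for all $n$. Thus $r(u)=0$ at the left end of every gap.
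3. The interval $(0,2)$ is a gap, with $r(2)=1$. No gap is longer, since $\Omega$ contains the nonnegative even integers.

The weight of $\Omega$ is the finite sum
$$
F(\delta):=F(\Omega,\delta)=e^{\alpha\delta}-\sum_{(u,v)\in G(\delta)}\left(e^{-\alpha(u+\delta)}-e^{-\alpha(v-\delta)}\right). \tag{4}
$$

At finite $k$ the generator $2$ is unavailable. The best substitute for $r$ copies of it is a chain starting at the largest label $M$, which overshoots by
$$\rho_r(M)=\lambda_{M+2r}-\lambda_M-2r=\sum_{i=0}^{r-1}\varepsilon_{M+2i}.$$
This moves the right ends of the gaps, and changes (4) into
$$
F_M(\delta)=F(\delta)-\sum_{(u,v)\in G(\delta)}e^{-\alpha(v-\delta)}\left(1-e^{-\alpha\rho_{r(v)}(M)}\right). \tag{5}
$$
It remains to average over $M$. To state the outcome, let $\gamma_E$ be Euler's constant and define
$$
\Lambda=\frac1\alpha\ln\frac{2k}{\mu(e^\alpha-1)},\qquad
B_p=\frac{\alpha}{F(\delta)}\sum_{(u,v)\in G(\delta)}r(v)^p\,e^{-\alpha(v-\delta)},
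$$
$$
\Phi(\Lambda)=\frac12+\frac{\gamma_E}{\alpha}+\sum_{p\ge1}\frac1{\pi p}\,{\rm Im}\left[\Gamma\!\left(1-\frac{2\pi ip}{\alpha}\right)e^{2\pi ip\Lambda}\right].
$$
The function $\Phi$ has period $1$. It is not constant, because $\Gamma$ has no zeros.

**Theorem 1.** *For every fixed $\delta>0$,*
$$
N_{\rm bh}=N_0\Big[\sum_{M\ge1}(W_M-W_{M-1})\,F_M(\delta)+O(k^{-1/5})\Big]. \tag{6}
$$
*Consequently,*
$$
S_{\rm bh}=\alpha k-\frac12\ln k+\ln\frac{F(\delta)}{\alpha\sqrt{2\pi\mu\nu}}-\frac{B_1}{\Lambda^2}+\frac{2B_2+2B_1\Phi(\Lambda)}{\Lambda^3}+O(\Lambda^{-4}). \tag{7}
$$
*If $\delta\le1$, then $B_1>0$. If $\delta>1$, then $N_{\rm bh}=N_0\,(e^{\alpha\delta}+O(k^{-1/5}))$.*

For shrinking windows there is a competition between two effects. Each additional increment uses about two units of area, and so costs a factor $e^{-2\alpha}$. In return, by (3), it can reduce an error $y$ in the area to about $y^{3/2}$. This suggests the exponent
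$$\kappa=\frac{2\alpha}{\ln(3/2)}\approx3.68 .$$
The main points to be proved are that no other way of choosing increments does better, and that the labels present on the horizon suffice.

**Theorem 2.** *Let $\delta\le1/e$ depend on $k$. Put $L=\ln(1/\delta)$ and $\Delta=\ln N_0-S_{\rm bh}$.*

*(a) If $\delta\ge(\ln k)^{-s}$ for a fixed $s<2$, then $\Delta=-\ln F(\delta)+o(1)$.*

*(b) If $\delta\ge(\ln k)^{-s}$ for some fixed $s$, then*
$$S_{\rm bh}=\alpha k-\tfrac12\ln k-\kappa\ln\ln(1/\delta)+O_s(1).$$

*(c) Uniformly for $\delta\ge k^{-1/5}$,*
$$\kappa\ln L+\frac{cL}{\ln\ln k}-C\ \le\ \Delta\ \le\ L+C .$$
*In particular, within this range the formula in (b) fails whenever $L/\ln\ln k$ is unbounded.*

*(d) We have $S_{\rm bh}=\alpha k-(\frac12+o(1))\ln k$ if and only if $L=o(\ln k)$.*

## IV. Surface States

In Section IV A we find the joint distribution of the shortfall and the largest label. In Section IV B we discard the states with unusual labels.

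### A. Shortfall and largest label

For $16\le M\le\infty$, choose $\alpha_M$ so that $e^{-\alpha_M\lambda_{|n|}}$ is a probability distribution on $0<|n|\le M$. Under this distribution, let $\mu_M$ and $\sigma_M^2$ be the mean and variance of $\lambda_{|n|}$, and let $\nu_M$ be the variance of $n$. The following lemma is a local limit theorem for Diophantine steps, of a familiar kind [9]. We give the proof because we need uniformity in $M$.

**Lemma 1.** *Uniformly in $M\ge16$ and in intervals $I\subset[a,a+1]$, as $a\to\infty$,*
$$
\sum_{b\in\mathcal B:\ M(b)\le M,\ A(b)\in I}e^{-\alpha_MA(b)}=\frac{|I|+O(a^{-1/4})}{\sqrt{2\pi\mu_M\nu_Ma}} .
$$

*Proof.* We drop the suffix $M$ from $\mu,\sigma,\nu$. Let $(A_l,Z_l)$ be the sum of $l$ independent copies of $(\lambda_{|n|},n)$. The left side equals
$$\sum_{l\le a+1}\mathbb P(A_l\in I,\ Z_l=0).$$
Since $0<\alpha_{16}\le\alpha_M\le\alpha$, the steps have uniformly exponential tails, and each $n$ with $0<|n|\le16$ has probability bounded below. By Bernstein's inequality, the terms with $|l\mu-a|>\sqrt a\ln a$ contribute $O(a^{-10})$. We consider the remaining $l$.

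Let $\varphi(t,\theta)=\mathbb E\,e^{it\lambda_{|n|}+i\theta n}$, and let $\langle\cdot\rangle$ denote the distance to $2\pi\mathbb Z$. Expand $1-|\varphi|^2$ as a sum of nonnegative terms over pairs of labels, and retain the pairs $(1,-1)$, $(6,1)$, $(16,2)$. Since $\lambda_6=4\sqrt3$ and $\lambda_{16}=12\sqrt2$,
$$
\begin{aligned}
1-|\varphi|^2&\ge c\left(\langle2\theta\rangle^2+\langle3\sqrt3\,t+5\theta\rangle^2+\langle10\sqrt2\,t+14\theta\rangle^2\right)\\
&\ge c'\left(\langle6\sqrt3\,t\rangle^2+\langle10\sqrt2\,t\rangle^2\right).
\end{aligned}
$$
For $|\theta|\le\pi$, the first bound vanishes only at the origin, near which it is a positive definite quadratic form. Hence $|\varphi|\le e^{-c(t^2+\theta^2)}$ for $|t|\le1$.

For $|t|\ge1$, let $2\pi p$ and $2\pi q$ be the multiples of $2\pi$ nearest to $6\sqrt3\,t$ and $10\sqrt2\,t$. Then $|50p^2-27q^2|\ge1$, so
$$\langle6\sqrt3\,t\rangle+\langle10\sqrt2\,t\rangle\ \ge\ c\,|5\sqrt2\,p-3\sqrt3\,q|\ \ge\ c'/|t| .$$
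Hence $|\varphi|\le e^{-c/t^2}$ for $|t|\ge1$.

Now bound the indicator of $I-a$ above and below by smooth functions $g$ with values in $[0,1]$ and support in $[-1,2]$, such that $\int g=|I|+O(a^{-1/4})$ and $|g^{(p)}|\le C_p\,a^{p/4}$. By Fourier inversion,
$$
\mathbb E[g(A_l-a);Z_l=0]=\frac1{4\pi^2}\int_{\mathbb R}\int_{-\pi}^{\pi}\hat g(t)\,e^{-ita}\varphi(t,\theta)^l\,d\theta\,dt .
$$
The range $|t|>a^{1/3}$ contributes $O(a^{-10})$, by the decay of $\hat g$. So does the range $1\le|t|\le a^{1/3}$, where $|\varphi|^l\le\exp(-ca^{1/3})$. For $|t|\le1$ we have $\hat g(t)=\hat g(0)+O(|t|)$. Also, since $n$ and $\lambda_{|n|}$ are uncorrelated,
$$
\left|e^{-itl\mu}\varphi^l-e^{-l(\sigma^2t^2+\nu\theta^2)/2}\right|\le Cl\,(|t|+|\theta|)^3e^{-cl(t^2+\theta^2)} .
$$
The expectation therefore equals
$$\frac{\hat g(0)}{2\pi l\sigma\sqrt\nu}\exp\left(-\frac{(a-l\mu)^2}{2\sigma^2l}\right)+O(a^{-3/2}).$$
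Sum this over the $O(\sqrt a\ln a)$ remaining values of $l$. Replacing $l$ by $a/\mu$ in the two denominators, and the sum by an integral, makes a relative error $O(a^{-1/2}\ln^3a)$. The result is $(\hat g(0)+O(a^{-1/2}\ln^3a))/\sqrt{2\pi\mu\nu a}$, as required. ∎

We now introduce the two scales
$$K_-=\left\lfloor\frac{\ln k}{2\alpha}\right\rfloor,\qquad K_+=\left\lceil\frac{4\ln k}{\alpha}\right\rceil .$$

**Lemma 2.** *For $K_-\le M\le\infty$ and every interval $J\subset[-\delta,2K_+]$ of length at most $1$,*
$$
\#\{b\in\mathcal B: M(b)\le M,\ x(b)\in J\}=N_0\Big[W_M\,\alpha\!\int_Je^{-\alpha x}dx+O\big(k^{-1/4}e^{-\alpha\inf J}\big)\Big].
$$

*Proof.* The definition of $\alpha_M$ reads
$$\sum_{0<|n|\le M}p_n\left(e^{(\alpha-\alpha_M)\lambda_{|n|}}-1\right)=q_M.$$
This gives first $\alpha-\alpha_M=O(q_M)$, and then $\alpha-\alpha_M=(q_M/\mu)(1+O(Mq_M))$. Since $ze^{-z/2}$ is bounded for $z\ge0$, we obtain $e^{(\alpha_M-\alpha)k}=W_M+O(Mq_M)$. Moreover $\mu_M-\mu$ and $\nu_M-\nu$ are $O(M^2q_M)$, and $M^2q_M=O(k^{-1/2}\ln^2k)$ for $M\ge K_-$. (For $M=\infty$ these errors are absent.) Now apply Lemma 1 to the subintervals of $k-J$, and remove the weight $e^{-\alpha_MA(b)}$ by partial summation. ∎

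### B. Typical states

We call $b\in\mathcal B$ *typical* if

1. $x(b)\le K_+$;
2. $M(b)\le K_+$;
3. each of $1,2,\dots,K_-+1$ occurs at least $k^{1/4}$ times among the $|b_i|$.

**Lemma 3.** *The number of atypical lists with $x(b)\ge-\delta$ is $O(N_0/k)$.*

*Proof.* These lists have length $l\le k+\delta$. The number of lists of length $l$ which have $A(b)\le a$ and a given property is at most $e^{\alpha a}$ times the probability of that property for $l$ independent labels with law $p_n$.

Thus condition 1 fails for $O(ke^{\alpha(k-K_+)})$ lists, and condition 2 fails for $O(k^2q_{K_+}e^{\alpha k})$ lists. Both numbers are $O(k^{-2}e^{\alpha k})$.

If $l<k/2\mu$, Chernoff's bound shows that condition 1 holds with probability at most $e^{-ck}$. If $l\ge k/2\mu$, each value in condition 3 is expected at least $c\sqrt k$ times, so that condition fails with probability $O(e^{-c\sqrt k})$. ∎

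Let $H_K\ni0$ be the semigroup generated by $d_0,\dots,d_K$. For typical $b$,
$$
H_{K_-}\cap[0,3K_+]\subset H(b),\qquad H(b)\cap[0,3K_+]\subset H_{4K_+}. \tag{8}
$$
To see this, note that a sum not exceeding $3K_+$ contains at most $3K_+/2$ increments. For the first inclusion, each increment can then be given a puncture of its own, by condition 3. For the second, no chain reaches an index above $K_++3K_+$, by condition 2.

## V. Hidden Areas

In Section V A we determine $H(b)^\delta$ exactly when $\delta$ is fixed. In Sections V B and V C we obtain matching upper and lower bounds for $F(H_K,\delta)$ when $\delta$ is small.

### A. Fixed resolution

Define
$$U_M=[-\delta,\infty)\setminus\bigcup_{(u,v)\in G(\delta)}\big(u+\delta,\ v+\rho_{r(v)}(M)-\delta\big).$$
For large $M$ the deleted intervals are disjoint, so $\alpha\int_{U_M}e^{-\alpha x}dx=F_M(\delta)$.

**Lemma 4.** *Fix $\delta$. For large $k$ and every typical $b$, the sets $H(b)^\delta$ and $U_{M(b)}$ agree on $(-\infty,K_+]$.*

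*Proof.* Write $M=M(b)$. Choose $\eta\in(0,\delta)$ so that no gap of $\Omega$ has length in $[2\delta-\eta,2\delta)$. Given $\omega\in\Omega$ with $\omega\le2K_+$, replace each of its generators $d_n$ with $K_-<n\le\infty$ by $d_{K_-}$. This raises $\omega$ by at most $K_+\varepsilon_{K_-}=o(1)$. By (8), $H(b)$ therefore meets $[\omega,\omega+\eta]$.

The set $H(b)\subset\Omega$ is locally finite and unbounded, and contains $0$. The complement of $H(b)^\delta$ in $[-\delta,\infty)$ is the union of the intervals $(h+\delta,h'-\delta)$, where $h,h'$ are consecutive points of $H(b)$ with $h'-h>2\delta$. For such a pair with $h\le K_+$, the previous paragraph shows that $\Omega$ does not meet $(h,h+2\delta-\eta]$. By the choice of $\eta$, the point $h$ is then the left end of a gap in $G(\delta)$.

Conversely, let $(u,v)\in G(\delta)$ and $r=r(v)$. Both $u$ and $v-2r$ are sums of fixed increments of finite index. Hence, for large $k$, both lie in $H(b)$ and can be realized without using a puncture with $|b_i|=M$. Adding a chain of length $r$ at such a puncture gives $v+\rho_r(M)\in H(b)$. It remains to show that $H(b)$ has no point $h$ with $v\le h<v+\rho_r(M)$.

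Suppose such points exist for typical lists along a sequence $k\to\infty$. Then $M\to\infty$, so $h\to v$, and $h$ involves boundedly many increments. After passing to a subsequence, the number and lengths of its chains are constant, and the starting index of each chain is either constant or tends to infinity. Let $r'$ be the total length of the chains of the second kind. In the limit, $v$ equals $2r'$ plus the sum of the chains of the first kind. Thus $r'=r$, by property 2 of Section III.

Every chain starts at an index at most $M$, so a chain of length $t$ exceeds $2t$ by at least $\rho_t(M)$. Since $\varepsilon_n$ decreases, $\rho_t(M)$ is subadditive in $t$. It follows that $h\ge v+\rho_r(M)$, a contradiction. ∎

### B. Fine resolution: the upper bound

For a fixed number of summands, the box dimension of iterated sumsets of sequences such as $\{1/n\}$ has been studied by Fraser, Howroyd and Yu [10] and determined by Chen, Jiang and Wu [11]. Here the number of summands grows as $\delta\to0$, and the indices are cut off. We therefore need a covering whose constants do not depend on the number of summands.

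**Lemma 5.** *For large $K$ and $1\le L=\ln(1/\delta)\le K$,*
$$F(H_K,\delta)\le C\,L^{-\kappa}\exp(-cL/\ln K).$$

*Proof.* Let $E_r$ be the set of sums of $r$ numbers $\varepsilon_n$ with $n\le K$, and let $m_r=F(E_r,\delta)\le e^\alpha$. Since $H_K=\bigcup_r(2r+E_r)$,
$$
F(H_K,\delta)\le\sum_{r\ge0}e^{-2\alpha r}m_r. \tag{9}
$$
By (3) there is $c_0\ge1$ with $\varepsilon_n\le c_0/(n+1)^2$. Given $\tau\ge0$, define recursively
$$
P_i=\prod_{j=0}^{i-1}\min\left\{K+1,\ \sqrt{2c_0(i-j)/w_j}\right\},\qquad w_i=\frac{2^{-i}e^{-\tau}}{P_i},
$$
starting from $P_0=1$. The $P_i$ are nondecreasing, so $w_{i+1}\le w_i/2$.

Take $y=\varepsilon_{n_1}+\dots+\varepsilon_{n_r}\in E_r$, with $n_1\le\dots\le n_r$. Let $T_j=\sum_{l>j}\varepsilon_{n_l}$, and let $i\le r$ be the least index with $T_i\le w_i$. For $j<i$,
$$(i-j)\,\varepsilon_{n_{j+1}}\ \ge\ T_j-T_i\ \ge\ w_j/2 .$$
There are consequently at most $P_i$ possibilities for $(n_1,\dots,n_i)$, and each confines $y$ to an interval of length $w_i$. If $\delta\le w_r$, the set $E_r^\delta$ thus has measure at most $\sum_i3w_iP_i\le6e^{-\tau}$. Setting $\tau_i=\ln(1/w_i)$, we have shown that
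$$
m_r\le Ce^{-\tau}\qquad\text{whenever }\tau_r\le L. \tag{10}
$$

To estimate $\tau_r$, note that $\prod_{j<i}(i+1-j)/(i-j)=i+1$. Hence $\tau_0=\tau$ and
$$
\tau_{i+1}\le\tau_i+\ln\big(2\sqrt{i+1}\big)+\min\left\{\ln(K+1),\ \tfrac12\tau_i+\tfrac12\ln2c_0\right\}.
$$
The two entries of the minimum give, with an absolute constant $c_1$,
$$
\tau_i\le(3/2)^i(\tau+c_1),\qquad\qquad\tau_{i+1}\le\tau_i+2\ln K\quad(i<K). \tag{11}
$$

Put $s=\max(1,L/\ln K)$, and let $r_0$ be the largest integer with $(3/2)^{r_0}\le L/s$. We split (9) into three ranges. Whenever the value of $\tau$ chosen below is negative, the asserted bound already follows from $m_r\le e^\alpha$.

- For $r\le r_0$, take $\tau=(2/3)^rL-c_1$. Then (10) and (11) give $m_r\le C\exp(-s(3/2)^{r_0-r})$.
- For $r_0<r\le r_0+s/4$, we have $s=L/\ln K$ and $r\le K$. By (11), $\tau_r\le(\tau+c_1+s/2)\ln K$. Taking $\tau=s/2-c_1$ gives $m_r\le Ce^{-s/2}$.
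- For $r>r_0+s/4$, use $m_r\le e^\alpha$.

Each range contributes at most $Ce^{-2\alpha r_0}e^{-cs}$. Finally $e^{-2\alpha r_0}\le C(L/s)^{-\kappa}$, and the factor $s^\kappa$ is absorbed by decreasing $c$. ∎

### C. Fine resolution: the lower bound

With indices at most $K$, the greedy choice of increments stops once the error is of order $K^{-2}$. To go further we use two classical estimates for a sum $\sum e^{2\pi if(n)}$ over an interval of length $Y\ge1$.

- *Kusmin–Landau* [12, Theorem 2.1]. If $f'$ is monotone and $0<\xi\le|f'|\le\frac12$, the sum is $O(1/\xi)$.
- *Van der Corput* [13, Theorems 5.9, 5.11, 5.13]. Let $p\ge2$ and $D=2^{p-1}$. If $f^{(p)}$ is continuous and $0<\xi\le|f^{(p)}|\le h\xi$, the sum is
$$O_{p,h}\big(Y\xi^{1/(2D-2)}+Y^{1-2/D}\xi^{-1/(2D-2)}\big).$$

**Lemma 6.** *For each $s\ge3$ there is an integer $Q\ge2$ such that, for large $K$, every point of $[2QK^{-2},3QK^{-2}]$ lies within $K^{-s}$ of a sum of $Q$ numbers $\varepsilon_n$ with $K/2<n\le K$.*

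*Proof.* Let $n$ be uniform on the integers in $(K/2,K]$, and let $\chi(t)=\mathbb E\exp(itK^2\varepsilon_n)$. By (3), the phase $f(y)=tK^2\varepsilon(y)/2\pi$ satisfies $|f^{(p)}|\asymp_p|t|K^{-p}$ on this interval.

For $|t|\le\sqrt K$, the first estimate gives $|\chi(t)|\le\min(1,C/|t|)$. For $\sqrt K\le|t|\le K^s$, choose $2\le p\le s+2$ with $K^{-3/2}\le|t|K^{-p}\le K^{-1/2}$. The second estimate gives
$$|\chi(t)|\le C_s\big(K^{-1/(4D-4)}+K^{-1/(2D)}\big)\le C_s'K^{-\beta}$$
for some $\beta=\beta(s)>0$. Choose $Q\ge2$ with $Q\beta>s$.

Let $\psi$ be a smooth even probability density on $[-1,1]$. Add $Q$ independent copies of $K^2\varepsilon_n$, together with $K^{2-s}$ times an independent variable of density $\psi$. The total has the continuous density
$$f_K(y)=\frac1{2\pi}\int\chi(t)^Q\,\hat\psi(K^{2-s}t)\,e^{-ity}\,dt .$$
The range $|t|>K^s$ contributes $o(1)$, by the rapid decay of $\hat\psi$. The range $\sqrt K\le|t|\le K^s$ contributes $O(K^{s-Q\beta})=o(1)$.

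For fixed $t$, $\chi(t)$ tends to the characteristic function of $V^{-2}$, where $V$ is uniform on $[\frac12,1]$. By dominated convergence, $f_K$ tends uniformly to the density of the sum of $Q$ independent copies of $V^{-2}$. That density is continuous and positive on $(Q,4Q)$. Hence $f_K>0$ on $[2Q,3Q]$ for large $K$, which proves the lemma. ∎

**Lemma 7.** *For each $s\ge3$ there are $K_0$ and $c_s>0$ such that $F(H_K,\delta)\ge c_sL^{-\kappa}$ whenever $K\ge K_0$ and $K^{-s}\le\delta\le1/e$.*

*Proof.* It suffices to show that $F(H_K,K^{-s})\ge c_s(\ln K)^{-\kappa}$ for $K\ge K_0$. Indeed, one can apply this bound to $K'=\min\{K,\max(K_0,\lceil1/\delta\rceil)\}$, for which $H_{K'}\subset H_K$, $K'^{-s}\le\delta$ and $\ln K'\le C_sL$.

If $\varepsilon_K\le y<\varepsilon_1$, let $n\le K$ be the least index with $\varepsilon_n\le y$. By (3), the remainder $y'=y-\varepsilon_n$ satisfies
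$$y'<\varepsilon_{n-1}-\varepsilon_n\le c_2\,y^{3/2},\qquad\text{so that}\qquad c_2^2y'\le(c_2^2y)^{3/2}.$$
Start from any positive $y<y_0:=\min(\varepsilon_1,e^{-1}c_2^{-2})$, and repeat this step until the remainder $z$ is below $\varepsilon_K$. The number of steps is
$$i(y)\le R:=\frac{\ln\ln K}{\ln(3/2)}+C .$$
Since $K^2z<2$, Lemma 6 applies to $2QK^{-2}+z$. Therefore the point
$$2\big(i(y)+Q\big)+2QK^{-2}+y$$
lies within $K^{-s}$ of $H_K$. As $y_0<2$, this assignment is an injective piecewise translation of $(0,y_0)$. Its image has measure $y_0$ and lies in $[0,2R+2Q+2]$. Hence
$$F(H_K,K^{-s})\ge\alpha y_0\,e^{-\alpha(2R+2Q+2)}=c_s(\ln K)^{-\kappa}.\qquad∎$$

## VI. Entropy

We can now evaluate (2), first for fixed and then for shrinking windows.

### A. Fixed windows

*Proof of Theorem 1.* By Lemmas 3 and 4,
$$N_{\rm bh}=\sum_{K_-<M\le K_+}\#\{b\in\mathcal B: M(b)=M,\ x(b)\in U_M,\ x(b)\le K_+\}+O(N_0/k).$$
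Each $U_M$ has a bounded number of components. Cut these at the integers and apply Lemma 2 with $M$ and with $M-1$. The $M$th term becomes
$$N_0\left[(W_M-W_{M-1})F_M(\delta)+O(k^{-1/4})\right].$$
There are $O(\ln k)$ terms. The $F_M(\delta)$ are bounded, $W_{K_-}\le e^{-c\sqrt k}$, and $1-W_{K_+}=O(k^{-3})$. We may therefore extend the sum to all $M\ge1$, which proves (6).

To derive (7), let $M$ be a random integer with distribution function $W_M$, and put $X=M+1$. The sum in (6) is $\mathbb E\,F_M(\delta)$. We have
$$\lambda_{x-1}=x-\frac1{2x}-\frac1{8x^3}+O(x^{-5}),$$
and hence
$$
\rho_r(M)=\frac r{X^2}-\frac{2r^2}{X^3}+O_r(X^{-4}),\qquad q_{x-1}=\frac{2e^{-\alpha x}}{e^\alpha-1}\,\big(1+O(1/x)\big). \tag{12}
$$
For integers $x\ge\Lambda/2$ it follows that
$$\mathbb P(X\le x)=\exp\big(-z_x(1+O(1/\Lambda))\big),\qquad z_x=e^{-\alpha(x-\Lambda)},$$
while $\mathbb P(X<\Lambda/2)\le e^{-c\sqrt k}$. In particular $\mathbb E(X-\Lambda)^2=O(1)$.

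As is usual for maxima of discrete variables [14], we compare $X$ with a rounded Gumbel variable. Let $\mathbb P(\Theta\le y)=\exp(-e^{-y})$ and $X'=\lceil\Lambda+\Theta/\alpha\rceil$, so that $\mathbb P(X'\le x)=e^{-z_x}$. For $x\ge\Lambda/2$ the two distribution functions differ by $O(\Lambda^{-1}z_xe^{-z_x/2})$, and smaller $x$ contribute negligibly. Summing over $x$ gives $\mathbb EX=\mathbb EX'+O(1/\Lambda)$.

For non-integer $y$ we have the boundedly convergent series
$$\lceil y\rceil=y+\frac12+\sum_{p\ge1}\frac{\sin2\pi py}{\pi p}.$$
Together with $\mathbb E\,\Theta=\gamma_E$ and $\mathbb E\,e^{it\Theta}=\Gamma(1-it)$, it yields $\mathbb EX'=\Lambda+\Phi(\Lambda)$. Expanding (12) about $X=\Lambda$, we find
$$\mathbb E\,\rho_r(M)=\frac r{\Lambda^2}-\frac{2r^2+2r\Phi(\Lambda)}{\Lambda^3}+O(\Lambda^{-4}),\qquad\mathbb E\,\rho_r(M)^2=O(\Lambda^{-4}).$$
Inserting these in (5) and taking the logarithm gives (7).

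The last two assertions follow from property 3 of Section III. For $\delta\le1$ the gap $(0,2)$ contributes to $B_1$, and for $\delta>1$ the set $G(\delta)$ is empty. ∎

As an example, take $\delta=\frac12$, for which the windows tile the area axis. The intervals $(0,2)$ and $(2\sqrt2,4)$ are gaps of length greater than $1$. All other gaps are shorter than $1$, because $\Omega$ contains $2$, $2\sqrt2$, and the points $2i,\ 2i+\varepsilon_0,\ 2i+2\varepsilon_0$ for every $i\ge2$. Thus
$$F(\tfrac12)=2\sinh\tfrac\alpha2+e^{-3\alpha/2}-e^{-\alpha(2\sqrt2+1/2)}+e^{-7\alpha/2}\approx1.08,$$
$$B_1=\frac{\alpha\,(e^{-3\alpha/2}+2e^{-7\alpha/2})}{F(\frac12)}\approx0.33 .$$

### B. Shrinking windows

*Proof of Theorem 2.* Suppose first that $\delta\ge k^{-1/5}$. For a finite set $X\subset[0,K_++1]$, the set $X^\delta$ can be cut into disjoint intervals with lengths between $\delta$ and $1$. By Lemma 2 with $M=\infty$, the number of lists with $x(b)\in X^\delta$ is then
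$$N_0\,F(X,\delta)\,\big(1+O(k^{-1/20})\big).$$
Apply this to $X=H_{K_-}\cap[0,K_+]$ and to $X=H_{4K_+}\cap[0,K_++1]$, and use (2), (8) and Lemma 3. The truncations and the atypical lists cause errors $O(N_0/k)$. These are negligible, since $0\in X$ implies $F(X,\delta)\ge2\alpha\delta$. We obtain
$$
(1-o(1))\,F(H_{K_-},\delta)\ \le\ e^{-\Delta}\ \le\ (1+o(1))\,F(H_{4K_+},\delta). \tag{13}
$$

Part (c) follows from (13), Lemma 5 and the bound $F\ge2\alpha\delta$. Part (b) follows from (c), (13) and Lemma 7, since $K_-\asymp\ln k$.

For (a), we have $F(H_{4K_+},\delta)\le F(\delta)$. In the other direction, put $R=\lceil(\ln k)^{1-s/2}\rceil$ and $\delta'=\delta-R\varepsilon_{K_-}$, so that $\delta'=(1-o(1))\delta$. As in Lemma 4, each point of $\Omega\cap[0,2R]$ is within $R\varepsilon_{K_-}$ of $H_{K_-}$. Hence
$$F(H_{K_-},\delta)\ge F(\delta')-e^{\alpha-2\alpha R}=F(\delta')-o(\delta).$$
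By (4),
$$e^{-\alpha\delta}F(\delta)=1-\sum_{(u,v)}\max\big(0,\ e^{-\alpha u-2\alpha\delta}-e^{-\alpha v}\big),$$
where the sum runs over all gaps. This is a nonnegative concave function of $\delta>0$. Therefore $F(\delta')\ge(\delta'/\delta)\,e^{\alpha(\delta'-\delta)}F(\delta)$, and (a) follows from (13).

It remains to prove (d). If $L=o(\ln k)$, then $\Delta=o(\ln k)$ by (c). Otherwise $\delta\le k^{-s}$ along a subsequence, for some $0<s\le\frac15$. Since $N_{\rm bh}$ is nondecreasing in $\delta$, it suffices to show that $\Delta\ge c\ln k$ when $\delta=k^{-s}$.

Put $K=4K_+$ and $R=\lceil\eta K\rceil$. The number of points of $H_K$ below $2R$ is at most
$$\binom{K+1+R}{R}\le\left(\frac{e(K+1+R)}{R}\right)^{R}\le k^{s/2},$$
provided that $\eta=\eta(s)>0$ is small enough. Thus
$$F(H_K,\delta)\le C\delta\,k^{s/2}+Ce^{-2\alpha R}\le k^{-c},$$
and (13) completes the proof. ∎

## VII. Discussion

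We have evaluated the entropy of [1] with its original, two-sided area constraint. The area law with Meissner's coefficient, and the logarithmic correction $-\frac12\ln k$, hold for every fixed window and for all windows of width $k^{-o(1)}$. Beyond these two terms, the entropy in a narrow window is governed by bulk spins which the surface state does not record.

Two issues remain open:

i) When $L/\ln\ln k\to\infty$, the bounds in Theorem 2(c) do not match. In particular, for $\delta=k^{-s}$ we have shown that the coefficient $-\frac12$ is lost, but we have not found what replaces it. This appears to require information on the separation of sums of square roots which our methods do not provide.

ii) The combinatorial statements are unconditional, but their physical interpretation uses the assumption of [1] on the Hamiltonian constraint. Narrow windows make fuller use of that assumption than the one-sided count, since they involve configurations with $j_i>|m_i|$.

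We end with some remarks on the relation to other work.

*1. The one-sided count.* By Lemmas 2 and 3, the count of [3,4] is asymptotic to $N_0$. The constant in equation (38) of [4] is twice ours, because the Fourier inversion there is normalized for integer rather than half-integer values of $\sum m_i$. For $\delta>1$, which includes the range considered in [1], Theorem 1 reduces to the one-sided count at area $k+\delta$; the new phenomena occur for $\delta\le1$. The difference of the one-sided counts at $k\pm\delta$ is asymptotic to $2\sinh(\alpha\delta)N_0$. It would predict the entropy loss $L+O(1)$ in place of $\kappa\ln L+O(1)$. Thus, as the window shrinks in the range of Theorem 2(b), almost every state in the ensemble owes its presence to hidden area.

*2. Vanishing labels.* We have followed the construction of the surface Hilbert space in [1], and its reading in [3,6], in which punctures with $m=0$ are not recorded. The definition of permissible lists in Section VI A of [1] can also be read as recording them, as is done in [8]. For that convention, allow $b_i=0$, assign to this label the minimal area $\lambda_2$ and chains starting at $2$, and omit $d_0$ from the generators. The constants $\alpha,\mu,\nu$ are then defined with the additional probability $p_0=e^{-\alpha\lambda_2}$. None of the proofs requires the presence of $d_0$, so both theorems hold with these definitions. Only the numerical values and the example $\delta=\frac12$ change.

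*3. Oscillations.* The periodic term in (7) is distinct from the staircase found for small black holes [15], whose steps are evenly spaced in the area. Here one period elapses whenever the area is multiplied by $e^\alpha$, that is, whenever the typical largest label grows by one.

*4. Charges.* It is argued in [1] that Maxwell and dilaton fields contribute no independent surface states, and that cosmological horizons lead to the same counting problem. To that extent, Theorems 1 and 2 apply to all these horizons.

## VIII. Index of Notation

Each entry ends with the section in which it is defined.

- $A(b),\ x(b),\ M(b)$: minimal area, shortfall and largest label of $b\in\mathcal B$. II A.
- $B_p,\ \Lambda,\ \Phi$: coefficients, scale and periodic function in (7). III.
- $d_n=2+\varepsilon_n$: area increments. II A.
- $F(X,\delta),\ F(\delta),\ F_M(\delta)$: weights of sets of hidden areas. III.
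- $G(\delta),\ r(\omega),\ \rho_r(M)$: long gaps, number of generators equal to $2$, overshoot. III.
- $H(b),\ \Omega,\ H_K$: hidden areas, their limit and its truncation. II A, III, IV B.
- $K_\pm$: bounds on the largest label of a typical state. IV A.
- $L,\ \Delta,\ \kappa$: $\ln(1/\delta)$, entropy loss and its coefficient. III.
- $N_0,\ W_M,\ q_M,\ \alpha,\ \mu,\ \nu$: reference count and associated quantities. II B.
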